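\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathscr{G}}
\newcommand{\Var}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Haus}{Haus}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A Margulis lemma for almost isometries]{A Margulis lemma for almost isometries and fine nets in Riemannian manifolds}
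\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Margulis lemma for $(1+\eps)$-bilipschitz maps acting transitively on a discrete doubling metric space. We use it to determine which complete Riemannian manifolds contain arbitrarily fine discrete sets with almost isometric symmetries. There are such sets in which any point can be sent to any other if and only if a solvable group of isometries acts transitively on the manifold. There are such sets in which any two points can be interchanged if and only if the manifold is flat and homogeneous. In particular, Turing's theorem on finite approximations is stable under small bilipschitz distortion.

In real hyperbolic space of any dimension, we answer both parts of a question of Benjamini, Krauz and Paquette. The Kazhdan--Margulis bound on the fineness of a lattice fails for almost isometries. It is restored if points can be interchanged, if the separation is comparable to the mesh, or if the set is a stationary point process.
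\end{abstract}
\maketitle

\section{Introduction}

In 1938, Turing asked which Lie groups can be approximated by finite groups, and found that the connected ones are tori \cite{Turing}. In the same year, Zassenhaus showed that a discrete subgroup of a Lie group is nilpotent if it is generated by elements near the identity \cite{Zassenhaus}. This led to the Margulis lemma and to the theorem of Kazhdan and Margulis \cite{KM}. One consequence is that a discrete subset of hyperbolic space $\Hd$ with a transitive group of isometric symmetries must miss a ball of definite radius.

Benjamini, Krauz and Paquette, in their study of relaxations of lattices, asked how much of this depends on the symmetry being exact \cite[Section 1.4]{BKP}. Does $\Hd$ contain arbitrarily fine sets in which every two points are interchanged by a bilipschitz symmetry? Is this impossible once the bilipschitz constant is close to $1$? We show that the answer to both is yes, and we solve the second problem for every complete Riemannian manifold.

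The difficulty is that $(1+\eps)$-bilipschitz maps do not form a group. The classical arguments iterate commutators until they reach the spacing of the set, and the distortion compounds at every step. As $\eps$ is fixed while the spacing tends to $0$, all control is lost first. The difficulty is real, since the classical conclusion turns out to be false.

\subsection{Homogeneous and symmetric sets}

Call a metric space \emph{discrete} if its bounded subsets are finite. A subset $S$ of a metric space $X$ is \emph{$c$-dense} if every point of $X$ is within distance $c$ of $S$. It is \emph{$c$-separated} if distinct points of $S$ are at distance at least $c$. Balls are closed, manifolds are connected unless they arise as orbits, and $d\ge2$.

Say that a metric space $S$ is \emph{$L$-homogeneous} if for all $x,y\in S$ there is an $L$-bilipschitz bijection $f:S\to S$ with $f(x)=y$. Say that it is \emph{$L$-symmetric} if $f$ can be chosen with $f(y)=x$ as well. For $S\subset X$, we add the word \emph{ambiently} if $f$ can be taken to be the restriction of an $L$-bilipschitz homeomorphism of $X$.

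\begin{example}\label{ex:horo}
In the upper half-space model of $\Hd$, for $0<\delta\le c\le1$, let
\[
 S_{c,\delta}=\bigl\{(\delta e^{cn}k,\,e^{cn}) : n\in\Z,\ k\in\Z^{d-1}\bigr\}.
\]
This set is discrete and $(c+\sqrt d\,\delta)$-dense, and it is preserved by dilation by $e^c$. Given $k\in\Z^{d-1}$, choose $a_n\in\R^{d-1}$ with $a_0=0$, $|a_n|\le\sqrt d\,\delta e^{cn}$ and $\delta k+a_n\in\delta e^{cn}\Z^{d-1}$. Let $a$ be the piecewise linear function with $a(e^{cn})=a_n$, so that $|a'|\le4\sqrt d\,\delta/c$. The shear
\[
 (x,y)\mapsto(x+\delta k+a(y),\,y)
\]
preserves $S_{c,\delta}$ and sends $(0,1)$ to $(\delta k,1)$. Since it preserves height, it is $(1+4\sqrt d\,\delta/c)$-bilipschitz in the hyperbolic metric. Taking $\delta=c^2$ and $c$ small, we obtain for every $\eps>0$ a discrete, $\eps$-dense, ambiently $(1+\eps)$-homogeneous subset of $\Hd$.
\end{example}

\subsection{Main result}

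Our obstructions do not need an ambient space. Say that $S$ is a \emph{$(D,\eps)$-space} if it is discrete and $(1+\eps)$-homogeneous, and every ball of radius $t\le1$ in $S$ is covered by $D$ balls of radius $t/2$.

Our main theorem identifies exactly when the behavior of Example \ref{ex:horo} occurs.

\begin{theorem}\label{thm:main}
For a complete Riemannian manifold $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\eps>0$, $X$ contains a discrete, $\eps$-dense, ambiently $(1+\eps)$-homogeneous set.
\item[(b)] For some $D$ and some $\eps_n\to0$, $X$ is a pointed Gromov--Hausdorff limit of $(D,\eps_n)$-spaces.
\item[(c)] A connected solvable group of isometries acts transitively on $X$.
\end{enumerate}
If homogeneous is replaced by symmetric in \textup{(a)} and \textup{(b)}, then each is equivalent to:
\begin{enumerate}
\item[(c$'$)] $X$ is the product of a Euclidean space and a flat torus.
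\end{enumerate}
\end{theorem}

A compact $X$ satisfying (c) is a flat torus, since the closure of the solvable group is compact, connected and solvable. So the obstruction in Turing's theorem survives small distortion, and in particular it applies to spheres of dimension at least $2$. On the other hand, every symmetric space of noncompact type satisfies (c).

\begin{corollary}\label{cor:hyp}
For all $d\ge2$ and $\lambda\ge1$ there is an $\eps>0$ so that:
\begin{enumerate}
\item[(i)] no discrete subset of $\Hd$ is $\eps$-dense and $(1+\eps)$-symmetric;
\item[(ii)] for $c\le\eps$, no subset of $\Hd$ is $c$-dense, $c/\lambda$-separated and $(1+\eps)$-homogeneous.
\end{enumerate}
\end{corollary}

Behind these results is a structure theorem for a fixed $\eps$. It gives the following Margulis lemma.

\begin{theorem}\label{thm:margulis}
For every $D$ there is an $\eps>0$ with the following property. Let $S$ be a $(D,\eps)$-space and let $o\in S$. Let $\Gamma$ be generated by the $(1+\eps)$-bilipschitz bijections of $S$ that move $o$ by at most $\eps$. Then the permutation group induced by $\Gamma$ on $\Gamma o$ has a finite subnormal series whose factors are nilpotent or locally finite. In particular, it is elementary amenable.
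\end{theorem}

\noindent The group need not be virtually nilpotent. In Example \ref{ex:horo}, the dilation and a shear that moves just one of the horospheres by one lattice step generate $\Z\wr\Z$.

\subsection{Stationary processes and larger distortion}

The sets of Example \ref{ex:horo} single out a point at infinity. Recall that a point process is \emph{stationary} if its law is invariant under all isometries. No stationary process can play the same role.

\begin{theorem}\label{thm:stationary}
For every $d\ge2$ there is an $\eps>0$ so that no stationary point process on $\Hd$ is almost surely $\eps$-dense and $(1+\eps)$-homogeneous.
\end{theorem}

\noindent The proofs of Corollary \ref{cor:hyp} and Theorem \ref{thm:stationary} apply without change to any symmetric space of noncompact type.

Corollary \ref{cor:hyp}(i) answers the second question of \cite{BKP}. The first is answered by the following, in which the constant does not depend on the mesh.

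\begin{proposition}\label{prop:large}
For every $d\ge2$ there is an $L$ so that $S_{c,c}\subset\Hd$ is ambiently $L$-symmetric for all $c\le1$.
\end{proposition}

\subsection{Related work and discussion}

\subsubsection*{Bilipschitz homogeneous nets}
The closest earlier work is that of Bishop \cite{Bishop}, who considered ambient homogeneity in $\mathbb H^2$ in response to a question of Benjamini. He constructed arbitrarily fine $L$-homogeneous sets for one fixed $L$. Proposition \ref{prop:large} extends this to interchanges and to all dimensions. The abstract of \cite{Bishop} also asserts that, for $L$ near $1$, every $L$-homogeneous discrete set in $\mathbb H^2$ omits a disk of definite radius. Example \ref{ex:horo} shows that this assertion needs a further hypothesis. Corollary \ref{cor:hyp} and Theorem \ref{thm:stationary} give three hypotheses, each of which suffices in every dimension.

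\subsubsection*{Exact symmetries}
For isometries, the spaces that can be approximated are nilpotent. Gelander \cite{Gelander} treated limits of finite homogeneous spaces, Benjamini, Finucane and Tessera \cite{BFT} limits of transitive graphs, and Zamora \cite{Zamora} limits of geodesic spaces with almost transitive discrete groups. Breuillard, Green and Tao \cite{BGT} proved a Margulis lemma for isometries of spaces with bounded packing. Our main external input is the finitary form of Trofimov's theorem, which Tessera and Tointon \cite{TT} derived from that work.

Rescaling to obtain an exactly homogeneous limit is a standard device. The layers we find resemble those in the theory of collapsed manifolds \cite{CFG}. The new point is that almost isometries preserve \emph{exactly} a partition at every small scale, together with a graph on its parts. Exact invariance passes to compositions of any length.

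\subsubsection*{Other questions}
Our constants are not effective. They must depend on $D$, by Remark \ref{rem:doubling}.

\begin{question}
Can $\eps$ be taken to be a negative power of $D$ in Theorem \ref{thm:margulis}?
\end{question}

Quasiconformal maps can change scale, and so our method does not apply to them (see \cite{BCMT} for the related problem on homogeneity of hyperbolic manifolds).

\begin{question}
Does Corollary \ref{cor:hyp}(i) hold for interchanges by $(1+\eps)$-quasiconformal homeomorphisms of $\Hd$?
\end{question}

\subsubsection*{Organization}
In Section \ref{sec:structure} we construct the invariant partitions and prove Theorem \ref{thm:margulis}. In Section \ref{sec:limits} we prove the obstructions in Theorem \ref{thm:main}, and Corollary \ref{cor:hyp}. Section \ref{sec:stationary} proves Theorem \ref{thm:stationary}. Section \ref{sec:constructions} constructs the nets that complete Theorem \ref{thm:main} and proves Proposition \ref{prop:large}.

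\section{Chain components and the structure of almost homogeneous spaces}\label{sec:structure}

An \emph{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. The \emph{$r$-components} of a metric space are the classes of points joined by $r$-chains. We write $\dist$ for the infimal distance between two sets and $\Haus$ for their Hausdorff distance.

Say that $s>0$ is \emph{$\eps$-stable} for $S$ if the $s$-components and the $(1+\eps)s$-components of $S$ coincide. Let $\Gamma_\eps(S)$ be the group generated by the $(1+\eps)$-bilipschitz bijections of $S$. If $s$ is $\eps$-stable, each generator permutes the $s$-components, and hence so does all of $\Gamma_\eps(S)$.

We first show that small components are roughly parallel, beginning with the case of isometries.

\begin{lemma}\label{lem:exact}
Let $T$ be a proper metric space with a transitive isometry group. There are $0<a<b<\frac12$ and $\Delta<\infty$ so that the $a$-components and $b$-components of $T$ coincide, and any two of them satisfy
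\[
 \Haus(C,C')\le\dist(C,C')+\Delta.
\]
\end{lemma}
\begin{proof}
The group $H=\Isom(T)$ is locally compact. Fix $p\in T$. Its stabilizer $K$ is compact, and the map $h\mapsto hp$ is open. Let $H^0$ be the identity component of $H$. By van Dantzig's theorem, the image of $K$ in $H/H^0$ lies in a compact open subgroup. Let $U\subset H$ be the preimage of that subgroup. Then $Up\supset B(p,s_0)$ for some $0<s_0<\frac12$.

For $s\le s_0$, let $H_s$ be generated by $\{h:d(hp,p)\le s\}$, so that the $s$-component of $p$ is $H_sp$. The group $H_s$ is open and lies in $U$. Hence it contains $H^0$ and has finite index in $U$. It increases with $s$, so it is constant on some interval $[a,b]\subset(0,s_0]$. As $H^0$ is normal, it preserves every $a$-component.

Write $U=H^0Q$ with $Q$ compact, and put $\Delta=\diam(Qp)$. For any $x,y\in H_ap\subset H^0Qp$ there is an $h\in H^0$ with $d(y,hx)\le\Delta$. By normality, the same is true in every $a$-component $C$. If $x'$ lies in another component $C'$, then $hx'\in C'$ and $d(y,hx')\le\Delta+d(x,x')$. Taking the infimum over $x$ and $x'$ gives the claim.
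\end{proof}

Fix a nonprincipal ultrafilter $\omega$. In this section and the next, limits are taken along $\omega$, and ``for most $n$'' means for a set of $n$ belonging to $\omega$.

\begin{lemma}\label{lem:parallel}
For every $D$ there is an $M\ge2$ so that the following holds. If $S$ is a $(D,1/M)$-space and $r\le1/M$, there is a $(1/M)$-stable $s\in[r/M,r/2]$ such that any two $s$-components containing points at distance at most $r$ are at Hausdorff distance at most $Mr$.
\end{lemma}
\begin{proof}
Suppose $(S_n,r_n)$ is a counterexample for $M=n$, and rescale so that $r_n=1$. The ultralimit $T$ of the $S_n$ is complete and doubling, and hence proper. Ultralimits of $(1+1/n)$-bilipschitz bijections are isometries. Thus $T$ is homogeneous, and up to isometry it does not depend on the base points.

Take $a,b,\Delta$ from Lemma \ref{lem:exact} and put $s=(a+b)/2$. Call the $a$-components of $T$ \emph{pieces}. Since $a<s$, we have:
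\begin{itemize}
\item[$(*)$] If the limits of $x_n$ and $y_n$ are joined by an $a$-chain with $k\ge1$ steps, then for most $n$ the points $x_n$ and $y_n$ are joined by an $s$-chain with $k$ steps.
\end{itemize}
It follows that for most $n$, the $s$-components and $b$-components of $S_n$ coincide. Otherwise we could choose $x_n,y_n$ in different $s$-components with $d(x_n,y_n)\le b$, base the ultralimit at $x_n$, and contradict $(*)$. So $s$ is $(1/n)$-stable for most $n$.

Any piece within distance $t$ of the piece of $x\in T$ meets $B(x,t+\Delta+1)$. Distinct pieces are at least $b$ apart, so there are finitely many such pieces. We may therefore fix an $R>1$ that is not the distance between two pieces. By the same finiteness and by homogeneity, there is an $m$ with the following property. If a piece is within distance $R$ of the piece of $x$, then it contains a point at distance strictly less than $R$ from the end of some $m$-step $a$-chain starting at $x$.

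Say that $x\in S_n$ \emph{sees} an $s$-component $C'$ if some $m$-step $s$-chain from $x$ ends within distance $R$ of a point of $C'$. We claim that for most $n$, whenever $x$ sees $C'$ and $d(x,y)\le s$, the point $y$ also sees $C'$.

If not, choose counterexamples $x_n,y_n,C_n'$, and let $z_n\in C_n'$ witness that $x_n$ sees $C'_n$. Base the ultralimit at $x_n$, and let $x,y,z$ be the limits. The witnessing chains converge to an $s$-chain. As $s<b$, this chain lies in the piece of $x$, which is also the piece of $y$. So the piece of $z$ is within distance $R$ of the piece of $y$. Hence there is an $m$-step $a$-chain from $y$ that ends at distance less than $R$ from a point in the piece of $z$. Applying $(*)$ to this chain, and to a chain from that point to $z$, shows that $y_n$ sees $C_n'$ for most $n$. This proves the claim.

Now suppose that $s$-components $C,C'$ of $S_n$ contain points at distance at most $1$. Then some point of $C$ sees $C'$, and by the claim every point of $C$ does. By symmetry $\Haus(C,C')\le R+ms$, which is at most $n$ for most $n$. This contradicts the choice of $S_n$.
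\end{proof}

Let $\Gr(s,t)$ be the graph whose vertices are the $s$-components of $S$, two being adjacent if their Hausdorff distance is at most $t$. We will apply the following theorem to it.

\begin{theorem}[{Tessera--Tointon \cite[Corollaries 1.4 and 2.4]{TT}}]\label{thm:TT}
For every $\alpha>0$ there are $n_0$ and $A$ so that the following holds. Suppose that in a connected, locally finite, vertex-transitive graph, the balls of some radius $n\ge n_0$ have at most $n^\alpha$ vertices. Then the graph has polynomial growth. Moreover, its automorphism group has normal subgroups $H\subset N$ such that the orbits of $H$ have diameter at most $n$, the group $N/H$ is nilpotent of step at most $A$, and $N$ has index at most $A$.
\end{theorem}

Let $\mathcal F_q$ be the variety of groups generated by $\Sym(q)$. Its members are locally finite and have exponent dividing $q!$. Let $\Var_q$ be the class of groups $G$ with normal subgroups $H\subset N$ such that $H$ and $G/N$ lie in $\mathcal F_q$ and $N/H$ is nilpotent of step less than $q$. This class is closed under subgroups, quotients and Cartesian products. On every member of it, the word
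\begin{equation}\label{eq:law}
 w(x_1,\dots,x_q)=[x_1^{q!},\dots,x_q^{q!}]^{q!}
\end{equation}
is identically $1$, where the bracket is an iterated commutator.

\begin{lemma}\label{lem:graph}
For all $D,M\ge2$ there are $\eps\in(0,1)$ and $q$ so that the following holds. Let $S$ be a $(D,\eps)$-space, let $r\le\eps$, and let $s\in[r/M,r]$ be $\eps$-stable. Then there is a rational $t\in[Mr,2Mr]$ so that $\Gamma_\eps(S)$ acts on $\Gr(s,t)$ by automorphisms. Each connected component of this graph has polynomial growth, and its automorphism group lies in $\Var_q$.
\end{lemma}
\begin{proof}
Put $\alpha=\log_2D$ and $L=1+\eps$. For $s\le\tau\le1$, a ball of radius $\tau$ is covered by at most $(4\tau/s)^\alpha$ balls of radius $s/2$, each of which meets only one $s$-component. So for each $s$-component $C$,
\begin{equation}\label{eq:count}
 |\{C':\Haus(C,C')\le\tau\}|\le(4\tau/s)^\alpha.
\end{equation}

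Fix $C_0$. By \eqref{eq:count}, the function $\Haus(C_0,\cdot)$ takes at most $J=(8M^2)^\alpha$ values in $[Mr,2Mr]$. If $L^{5(J+1)}\le2$, this interval therefore contains an interval $[t/L^2,tL^2]$, with $t$ rational, in which no value lies. Every component is carried to $C_0$ by an $L$-bilipschitz bijection. So no two components are at a Hausdorff distance in $[t/L,tL]$. Hence every $L$-bilipschitz bijection is an automorphism of $\Gr(s,t)$, and the graph is vertex-transitive.

Fix an integer $j\ge\max\{J,n_0(\alpha+1)\}$ and require $\eps\le1/(2Mj)$. By \eqref{eq:count}, a ball of radius $j$ in the graph has at most $(4jt/s)^\alpha\le Jj^\alpha\le j^{\alpha+1}$ vertices. So Theorem \ref{thm:TT} applies to each connected component. The orbits of $H$ have at most $j^{\alpha+1}$ vertices, and any integer $q>\max\{A,j^{\alpha+1}\}$ will do.
\end{proof}

Together, the two lemmas describe the passage from one scale to the next.

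\begin{proposition}\label{prop:step}
For every $D$ there are $\eps_0>0$, $M$ and $q$ so that the following holds. If $S$ is a $(D,\eps_0)$-space and $r\le\eps_0$, there are an $\eps_0$-stable $s\in[r/M,r/2]$ and a rational $t$ such that:
\begin{enumerate}
\item[(i)] the connected components of $\Gr(s,t)$ have polynomial growth, and all $s$-components inside a given $r$-component belong to the same one;
\item[(ii)] the stabilizer in $\Gamma_{\eps_0}(S)$ of an $r$-component $U$ permutes the $s$-components of $U$ through a group in $\Var_q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $M$ and $s$ from Lemma \ref{lem:parallel}. Take $\eps_0\le1/M$, $q$ and $t$ from Lemma \ref{lem:graph}, whose proof works for all small enough $\eps$. As $t\ge Mr$, consecutive points of an $r$-chain lie in equal or adjacent $s$-components. This gives (i). The group in (ii) is then a quotient of a subgroup of the automorphism group of one connected component.
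\end{proof}

A $(D,\eps_0)$-space is $c$-separated for some $c>0$, since it is discrete and homogeneous. So if we apply Proposition \ref{prop:step} repeatedly, each time with $r$ equal to the previous $s$, the components become single points after finitely many steps.

\begin{proof}[Proof of Theorem \ref{thm:margulis}]
Put $\eps=\eps_0/M$. Starting from $r=\eps_0$, we obtain $\eps_0$-stable numbers $s_1>\dots>s_h$, where $s_1\ge\eps$ and the $s_h$-components are points. The generators of $\Gamma$ preserve the $s_1$-component $U$ of $o$. Let $G$ be the group induced by $\Gamma$ on $U$, and let $G_i$ be its normal subgroup preserving every $s_i$-component of $U$. Then $G_1=G$ and $G_h=1$. By Proposition \ref{prop:step}(ii), $G_i/G_{i+1}$ embeds in a product of groups in $\Var_q$, one for each $s_i$-component. So it lies in $\Var_q$. Hence $G$ has a series of the required kind, and so does its quotient acting on $\Gamma o\subset U$.
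\end{proof}

\section{Limits of almost homogeneous spaces}\label{sec:limits}

The length $h$ of the series above is not bounded in terms of $D$. We now show that only boundedly many of its steps are visible in a limit.

Let $(S_n,o_n)$ be $(D,\eps_n)$-spaces with $\eps_n\to0$ that converge to a complete Riemannian manifold $(X,o)$. We identify $X$ with their ultralimit. A \emph{scale} is a sequence $r=(r_n)$ with limit $0$ such that $r_n$ is $\eps_0$-stable for $S_n$ for most $n$. We write $r\le r'$ if $r_n\le r_n'$ for most $n$. Any two scales are comparable.

Let $C_n(r)$ be the $r_n$-component of $o_n$, and let $Z(r)\subset X$ be its ultralimit. Consider sequences of bijections $f_n$ of $S_n$ that preserve $C_n(r)$, move $o_n$ a bounded distance, and have bilipschitz constants with limit $1$. Their limits form a group of isometries of $X$. Let $G(r)$ be its closure in the Lie group $\Isom(X)$.

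By stability, a $(1+\eps_0)$-bilipschitz bijection preserves $C_n(r)$ as soon as it sends one point of $C_n(r)$ into $C_n(r)$. Hence $G(r)$ is transitive on $Z(r)$, and $Z(r)$ is a closed embedded submanifold of $X$. For the same reason, $r\le r'$ implies $G(r)\subset G(r')$.

Taking $r_n$ well below the separation of $S_n$ gives a scale with $Z(r)=\{o\}$. There is also a scale with $Z(r)=X$. Indeed, as $X$ is geodesic, there are $k_n$ with limit $\infty$ so that $B(o_n,k_n)$ lies in the $(1/k_n)$-component of $o_n$. Proposition \ref{prop:step} provides a scale between $1/k_n$ and $M/k_n$.

\begin{lemma}\label{lem:flag}
If $r\le r'$ and $Z(r)\ne Z(r')$, then $\dim Z(r)<\dim Z(r')$. In particular, the sets $Z(r)$ form a finite chain.
\end{lemma}
\begin{proof}
Take $z\in Z(r')\setminus Z(r)$, the limit of $z_n\in C_n(r')$, and let $0<\tau<\dist(z,Z(r))$. Along an $r_n'$-chain from $o_n$ to $z_n$, the distance to $C_n(r)$ changes by at most $r_n'$ per step. So there are $y_n\in C_n(r')$ for which this distance has limit $\tau$.

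Choose a $(1+\eps_n)$-bilipschitz bijection $f_n$ that sends a point of $C_n(r)$ nearest to $y_n$ to $o_n$. It preserves both $C_n(r)$ and $C_n(r')$. The limit $y$ of $f_n(y_n)$ therefore lies in $Z(r')$ and satisfies $d(y,o)=\dist(y,Z(r))=\tau$. As $\tau$ can be arbitrarily small, the submanifold $Z(r)$ is not a neighborhood of $o$ in $Z(r')$. So it has smaller dimension.
\end{proof}

We observe that a Lie group on which the word \eqref{eq:law} is trivial has a nilpotent identity component. Indeed, the map $x\mapsto x^{q!}$ is a local diffeomorphism at the identity, so all $q$-fold commutators of elements near the identity are trivial.

\begin{lemma}\label{lem:descent}
If $Z(r)\ne\{o\}$, there are scales $s\le u\le r$ with $Z(u)=Z(r)$ and $\dim Z(s)<\dim Z(r)$, and a closed normal subgroup $W$ of $G(u)$, such that $W\subset G(s)$ and the identity component of $G(u)/W$ is nilpotent.
\end{lemma}
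\begin{proof}
Let $Z'$ be the member of the finite chain just below $Z(r)$. Take $z\in Z(r)\setminus Z'$, the limit of $z_n\in C_n(r)$, and put $\eta=\frac12\dist(z,Z')$.

For each $n$, apply Proposition \ref{prop:step} repeatedly, starting from $r_n$. The component of $o_n$ meets $B(z_n,\eta)$ at the start. For most $n$ it does not at the end, when it is $\{o_n\}$. Let $u_n$ be the last term at which it does, and let $s_n$ be the next term. Then $Z(u)$ meets $B(z,\eta)$, so it is not contained in $Z'$ and must equal $Z(r)$. On the other hand $z\notin Z(s)$, so $Z(s)$ has smaller dimension by Lemma \ref{lem:flag}.

By Proposition \ref{prop:step}(ii), the word $w$, evaluated on elements of $\Gamma_{\eps_0}(S_n)$ that preserve $C_n(u)$, preserves $C_n(s)$. This word does not depend on $n$. Passing to limits and then to closures, all values of $w$ on $G(u)$ lie in $G(s)$. Let $W$ be the closed subgroup they generate. It is normal, and $w$ is trivial on $G(u)/W$.
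\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(b)} implies \textup{(c)}]
We claim that for every scale $r$, the Lie algebra of $G(r)$ has a solvable subalgebra $\mathfrak a$ with $\mathfrak a\cdot o=T_oZ(r)$. We induct on $\dim Z(r)$, the case of dimension $0$ being trivial.

Take $s,u,W$ from Lemma \ref{lem:descent}. Let $\mathfrak g$ and $\mathfrak w$ be the Lie algebras of $G(u)$ and $W$, and let $\mathfrak r$ be the radical of $\mathfrak g$. The quotient $\mathfrak g/(\mathfrak r+\mathfrak w)$ is both semisimple and nilpotent, so $\mathfrak g=\mathfrak r+\mathfrak w$. Let $\mathfrak a'$ be the subalgebra given by induction for $s$. Then $\mathfrak a=\mathfrak r+\mathfrak a'$ is a solvable subalgebra of $\mathfrak g$, and
\[
 T_oZ(r)=\mathfrak r\cdot o+\mathfrak w\cdot o\subset\mathfrak r\cdot o+T_oZ(s)=\mathfrak a\cdot o.
\]
This proves the claim.

Taking $Z(r)=X$, we obtain a connected solvable group of isometries with an open orbit. That orbit contains a ball of fixed radius about each of its points, and so it is all of $X$.
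\end{proof}

In the symmetric case, the manifolds $Z(r)$ are weakly symmetric in the sense of Selberg \cite{Selberg}. This forces each nilpotent quotient to split off as a flat factor.

\begin{proof}[Proof of Theorem \ref{thm:main}, symmetric \textup{(b)} implies \textup{(c$'$)}]
We show by induction on dimension that each $Z(r)$ is flat in its induced Riemannian metric. Then $X$ is flat and homogeneous, which gives (c$'$) by \cite[Theorem 2.7.1]{Wolf}.

Take $s,u,W$ from Lemma \ref{lem:descent}. Write $Z=Z(u)$ and $G=G(u)$, and let $K$ be the stabilizer of $o$ in $G$. Any two points of $Z$ are interchanged by an element of $G$. For small $v\in T_oZ$, an element that interchanges $\exp_o(v)$ and $\exp_o(-v)$ reverses the unique shortest geodesic of $Z$ between them. Hence
\begin{equation}\label{eq:reverse}
 \text{for every $v\in T_oZ$ there is a $k\in K$ with $kv=-v$.}
\end{equation}

Let $\pi:Z=G/K\to Y=G/WK$ be the quotient map, and put $y=\pi(o)$. An element of the identity component $G^0$ that fixes $y$ acts on $T_yY$ unipotently, as $G^0$ has nilpotent image in $G/W$. Its image also lies in the compact group $WK/W$, so it acts trivially. Thus every covector at $y$ extends uniquely to a $G^0$-invariant $1$-form $\theta$ on the component of $y$. Moreover, $K$ acts on $T_yY$ through a finite group.

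Suppose $d\pi(v)$ avoids the finitely many proper subspaces of $T_yY$ that are $(-1)$-eigenspaces of elements of $K$. Such $v$ are dense. The element $k$ in \eqref{eq:reverse} must then act as $-1$ on $T_yY$. So $k^*\theta=-\theta$ for every invariant form $\theta$. Putting $\Theta=\pi^*\theta$, we get
\[
 \nabla\Theta(v,v)=\nabla\Theta(kv,kv)=-\nabla\Theta(v,v).
\]
Hence the symmetric part of $\nabla\Theta$ vanishes at $o$. Also $k^*d\theta=-d\theta$, while $k$ acts trivially on $2$-forms at $y$. So $d\theta$ vanishes at $y$, and $\nabla\Theta$ vanishes at $o$. By invariance, $\Theta$ is parallel on the component of $o$.

The common kernel of these parallel forms is the tangent distribution of the fibers of $\pi$. So near $o$, the manifold $Z$ is the Riemannian product of the fiber $Wo$ and a Euclidean factor. In particular $Wo$ is totally geodesic in $Z$. As $Wo\subset Z(s)\subset Z$, it is totally geodesic in $Z(s)$, which is flat by induction. Hence $Wo$ is flat, and so is $Z$.
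\end{proof}

Next, suppose $S_n\subset X$ is discrete, $\eps_n$-dense and $(1+\eps_n)$-homogeneous, with $\eps_n\le1$ and $\eps_n\to0$. Take $o_n\in S_n$ within distance $1$ of $o$. Any ball of radius $t\le1$ in $S_n$ is carried into $B(o_n,2t)$ by a $2$-bilipschitz bijection. That ball lies in a fixed compact part of $X$, so it is covered by boundedly many sets of diameter $t/4$. Thus the $S_n$ are $(D,\eps_n)$-spaces for a fixed $D$, and they converge to $X$. In particular, (a) implies (b) in both versions of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Part (i) follows from the preceding paragraph, as $\Hd$ is not flat.

If (ii) fails, there are $(1+\eps_n)$-homogeneous sets $S_n$ that are $c_n$-dense and $c_n/\lambda$-separated, with $c_n\le\eps_n\to0$. For large $n$, apply Lemma \ref{lem:graph} with $M=9\lambda$, $r=3c_n$ and $s=c_n/(3\lambda)$. The $s$-components are points and $\Gr(s,t)$ is connected. So one fixed word \eqref{eq:law} is trivial on $\Gamma_\eps(S_n)$. In the limit, a connected nilpotent Lie group acts transitively on $\Hd$ by isometries. This is impossible, since such groups have polynomial volume growth.
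\end{proof}

\section{Application to stationary point processes}\label{sec:stationary}

Every graph in the hierarchy of Section \ref{sec:structure} has polynomial growth. We use this to build almost invariant probability measures on $\Hd$.

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
All subsets of $\Hd$ satisfy the covering condition with one constant $D=D(d)$. Take a rational $\eps_0$ as in Proposition \ref{prop:step} and put $\eps=\eps_0/3$. Suppose $S$ is stationary and almost surely $\eps$-dense and $(1+\eps)$-homogeneous.

Iterating Proposition \ref{prop:step} gives, almost surely, numbers $\eps_0=s_0,s_1,\dots,s_h$ and $t_1,\dots,t_h$ such that:
\begin{itemize}
\item $S$ is a single $s_0$-component, and the $s_h$-components are points;
\item for $1\le i\le h$, conclusion (i) of Proposition \ref{prop:step} holds for $(r,s,t)=(s_{i-1},s_i,t_i)$.
\end{itemize}
By stability, we may increase $s_1,\dots,s_h$ slightly to make them rational without changing any component. For a fixed list of rationals, the two conditions define an invariant measurable event. Some list has positive probability, and conditioning on its event preserves stationarity. So we may assume the list is deterministic.

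For $\beta_i\in\{1,\frac12,\frac13,\dots\}$, define a Markov kernel $P_i$ on $S$ as follows. Given $x$ in the $s_i$-component $C$, choose an $s_i$-component $C'$ with probability proportional to $e^{-\beta_i\ell}$, where $\ell$ is the distance from $C$ to $C'$ in $\Gr(s_i,t_i)$. These weights are summable by polynomial growth. Then move to a point of $C'$ nearest to $x$, breaking ties uniformly.

Let $\mu_i(x)=(P_i\cdots P_h)(x,\cdot)$ and $\mu_{h+1}(x)=\delta_x$. We claim that if $x$ and $y$ lie in the same $s_{i-1}$-component, then in total variation
\begin{equation}\label{eq:reiter}
 \limsup_{\beta_i\to0}\cdots\limsup_{\beta_h\to0}\|\mu_i(x)-\mu_i(y)\|=0.
\end{equation}
For $i=h+1$ this holds because $x=y$. Suppose it holds for $i+1$. The $s_i$-components of $x$ and $y$ are at some finite graph distance $k$. So the laws $p_x$ and $p_y$ of $C'$ have ratio between $e^{-2k\beta_i}$ and $e^{2k\beta_i}$. Hence
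\[
 \|\mu_i(x)-\mu_i(y)\|\le e^{2k\beta_i}-1+\sum_{C'}p_x(C')\max_{x',y'}\|\mu_{i+1}(x')-\mu_{i+1}(y')\|,
\]
where $x'$ and $y'$ range over the finitely many points of $C'$ nearest to $x$ and to $y$. The sum vanishes in the inner limits, by induction and the reverse Fatou lemma. Letting $\beta_i\to0$ gives \eqref{eq:reiter}.

For $z\in\Hd$, average $\mu_1(x)$ over the points $x\in S$ nearest to $z$, and let $\nu_z$ be the expectation of the result. This is a probability measure on $\Hd$. Fix $o\in\Hd$. By stationarity, $g\nu_o=\nu_{go}$ for every isometry $g$.

Let $g_1,g_2$ freely generate a discrete group $F$ of isometries. By \eqref{eq:reiter} for $i=1$ and the reverse Fatou lemma, the $\beta_i$ can be chosen to make $\|g_1\nu_o-\nu_o\|+\|g_2\nu_o-\nu_o\|$ arbitrarily small. If $\Omega$ is a Borel fundamental domain for $F$, then $g\mapsto\nu_o(g\Omega)$ is an almost invariant probability vector on $F$. This contradicts the nonamenability of $F$.
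\end{proof}

\section{Constructions of fine nets}\label{sec:constructions}

If $X$ satisfies (c$'$), it is an abelian group with an invariant metric, and it has arbitrarily fine lattices. The isometry $z\mapsto x+y-z$ preserves such a lattice and interchanges its points $x$ and $y$. So to complete Theorem \ref{thm:main}, it remains to show that (c) implies (a).

\subsection{Solvable groups}

We iterate the idea of Example \ref{ex:horo}. A solvable group need not have a lattice, so we use one layer for each term of a central series, each much finer than the one before.

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(c)} implies \textup{(a)}]
\emph{The first layer.} Taking a closure, let $G$ be a closed, connected, solvable, transitive group of isometries. Let $K$ be the stabilizer of a point $o$, and let $N$ be the closure of $[G,G]$. By Lie's theorem, $N$ is connected and nilpotent, and it acts unipotently on the Lie algebra of $G$. An element of $K\cap N$ thus acts both unipotently and orthogonally on $T_oX$, so $K\cap N=1$.

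The image of $K^0$ is a torus in the connected abelian group $G/N$. It has a closed complement $B\cong\R^a\times(\R/\Z)^b$. The preimage $R$ of $B$ is transitive on $X$, with finite stabilizer $F=R\cap K$. Pull back the metric along the covering $R\to X=R/F$. The result is left invariant.

Take a large $m$ coprime to $|F|$, and let $A_0\subset R$ be the preimage of the lattice $(\frac1m\Z)^a\times(\frac1m\Z/\Z)^b\subset B$. This subgroup is $O(1/m)$-dense, and $A_0\cap F=1$. The group $A_0F$ is closed with identity component $N$. So distinct cosets of $N$ in it are at least some $\sigma_0>0$ apart. In particular, the open $\sigma_0/2$-neighborhood of $A_0$ maps injectively to $X$.

\emph{Towers.} Choose closed connected normal subgroups $N=N_0\supset\dots\supset N_k=1$ of $N$, with $N_{j-1}/N_j$ one-dimensional and central in $N/N_j$. Choose a unit vector $Y_j$ tangent to $N_{j-1}$ but not to $N_j$. Let $\delta_j>0$ be small, and if $N_{j-1}/N_j$ is a circle, let $\delta_j$ divide the period of $Y_j$. Then
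\[
 M_j=\exp(\delta_j\Z Y_j)N_j
\]
is a closed normal subgroup of $N$ with identity component $N_j$.

A \emph{tower} is a sequence of sets $A_0\supset A_1\supset\dots\supset A_k$, starting with the group above, such that $A_j$ meets each coset $xN_{j-1}\subset A_{j-1}$ in exactly one left coset of $M_j$. In any tower, distinct cosets of $N_j$ in $A_j$ are at distance at least
\[
 \sigma_j=\min\{\sigma_{j-1},\dist(1,M_j\setminus N_j)\}>0.
\]
Also, each point of $A_{j-1}$ is within distance $\delta_j$ of $A_j$. So $A_k$ is discrete and $(O(1/m)+\sum\delta_j)$-dense. As $\sigma_{j-1}$ does not depend on $\delta_j$, we may choose the $\delta_j$ in order so that all $\delta_j$ and $\delta_j/\sigma_{j-1}$ are as small as we please.

\emph{Moving one tower to another.} Let $A'$ and $A$ be towers that agree up to level $j-1$. For each coset $E=xN_{j-1}\subset A_{j-1}$, there is a unique $u_E\in[0,\delta_j)$ with
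\[
 (A_j'\cap E)\exp(u_EY_j)=A_j\cap E.
\]
For $x\in R$, define
\[
 u(x)=\sum_Eu_E\Bigl(1-\frac{3\dist(x,E)}{\sigma_{j-1}}\Bigr)_+,
 \qquad \Phi_j(x)=x\exp(u(x)Y_j).
\]
The summands have disjoint supports, so $u$ is $(3\delta_j/\sigma_{j-1})$-Lipschitz. For a constant $\tau\in[0,\delta_j]$, right multiplication by $\exp(\tau Y_j)$ is $(1+O(\delta_j))$-bilipschitz. Hence $\Phi_j$ is $(1+O(\delta_j+\delta_j/\sigma_{j-1}))$-bilipschitz. Its image is open and closed, so it is a homeomorphism of $R$.

The map $\Phi_j$ preserves every left coset of $N_{j-1}$. On each $E$ it is right multiplication by an element of $N$, which sends left cosets of $N_i$ and $M_i$ to left cosets. So it carries $A'$ to a tower that agrees with $A$ up to level $j$. It also fixes every point of $A_k'\cap A_k$, since $u_E=0$ for the coset of such a point.

\emph{Conclusion.} Fix a tower $A$ and points $x,y\in A_k$. Left translation by $g=yx^{-1}\in A_0$ is an isometry that sends $x$ to $y$ and carries $A$ to a tower. Successive maps $\Phi_1,\dots,\Phi_k$ carry this tower back to $A$ and fix $y$. They are supported in the $\sigma_0/3$-neighborhood of $A_0$. So they induce homeomorphisms of $X$, equal to the identity off the image of that neighborhood. These have the same bilipschitz constants locally, and hence globally. The composition $\Phi_k\cdots\Phi_1g$ preserves $A_ko\subset X$ and sends $xo$ to $yo$. For suitable $m$ and $\delta_j$, the set $A_ko$ is $\eps$-dense and the composition is $(1+\eps)$-bilipschitz.
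\end{proof}

\subsection{Interchanges with bounded distortion}

Here we use the familiar construction of bounded displacement bijections from Hall's marriage theorem, as in \cite{Laczkovich}, together with an extension lemma.

\begin{lemma}\label{lem:extend}
Let $A,B\subset\Hd$ be $a$-separated, with $a\le1$. A bijection $\phi:A\to B$ that moves points by at most $\lambda a$ extends to an $L(d,\lambda)$-bilipschitz homeomorphism of $\Hd$.
\end{lemma}
\begin{proof}
Let $P$ be $a/5$-separated, and let $p,p'\in P$ be within distance $(\lambda+1)a$. Then $p$ and $p'$ are interchanged by a uniformly bilipschitz homeomorphism that is supported in $B(p,(\lambda+2)a)$ and fixes the rest of $P$. Indeed, after rescaling, this ball is uniformly bilipschitz to a Euclidean ball, and the possible configurations in it form a compact family. As $d\ge2$, each configuration admits such a diffeomorphism which is the identity near the boundary and near the other points. A small adjustment near $p$ and $p'$ makes it serve for all nearby configurations.

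Any family of disjoint transpositions of this kind in $P$ splits into boundedly many subfamilies whose supporting balls are disjoint. So the whole family is realized by one uniformly bilipschitz homeomorphism.

For each $p\in A$, consider two opposite points at distance $a/4$ from $p$. Since $B$ is $a$-separated, one of them, $p'$, is at distance at least $a/5$ from $B$. Let $A'$ be the set of these points. Both $A\sqcup A'$ and $A'\sqcup B$ are $a/5$-separated. Realize the transpositions $(p,p')$ in the first set, and then the transpositions $(p',\phi(p))$ in the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
The set $S=S_{c,c}$ is $c/2$-separated and has one point in each box
\[
 ce^{cn}\bigl(k+[0,1)^{d-1}\bigr)\times[e^{cn},e^{c(n+1)}),\qquad n\in\Z,\ k\in\Z^{d-1}.
\]
These boxes are congruent, tile $\Hd$, and have diameter $O_d(c)$.

Given $x,y\in S$, let $g$ be the point reflection interchanging them. By comparing volumes, any $j$ tiles of the tiling meet at least $j$ tiles of its image under $g$, and conversely. Hall's theorem for locally finite graphs gives a bijection $\phi:gS\to S$ that moves points by $O_d(c)$. Both $x$ and $y$ lie in $gS\cap S$. After composing with at most two transpositions of points at distance $O_d(c)$, we may assume that $\phi$ fixes them. Extend $\phi$ by Lemma \ref{lem:extend}. Then $\phi\circ g$ preserves $S$ and interchanges $x$ and $y$.
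\end{proof}

\begin{remark}\label{rem:doubling}
The same matching shows that the uniform constant $D$ cannot be dropped from Theorem \ref{thm:main}(b). Partition the round $2$-sphere into sets of equal area and diameter at most $\eta$, and choose a point in each. Any two of these points are interchanged by a permutation that is within $O(\eta)$ of a rotation. Now add $\sqrt\eta$ to all nonzero distances. The resulting finite spaces are $(1+O(\sqrt\eta))$-symmetric, and they converge to the sphere as $\eta\to0$.
\end{remark}

\end{document}
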